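\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The multivariate Christoffel formula by uniqueness]{The multivariate
Christoffel formula\\ by a uniqueness argument}
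\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multivariate orthogonal polynomials, Christoffel formula, Darboux
transformations, quasi-determinants, poised sets, Toda equations}
\subjclass[2020]{42C05, 33C50, 41A05, 37K10}

\begin{abstract}
A short proof is given of the Christoffel formula of Ariznabarreta and Ma\~nas
for orthogonal polynomials in $D$ real variables and for their second kind
functions. Once the denominator is cleared, the two sides of the formula have
the same leading terms, satisfy the same orthogonality conditions and vanish at
the same nodes, and these three properties determine a polynomial. No
factorization of a moment matrix, no resolvent and no iteration are used. The
perturbing polynomial is arbitrary, and the existence of the perturbed
orthogonal polynomials is proved instead of assumed. Poised sets of nodes are
characterized, and they are constructed for products of distinct linear factors.
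Finally, the discrete, continuous and mixed Toda equations for the quasi-tau
matrices are derived by the same kind of argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the way in which multivariate orthogonal
polynomials in real variables (MVOPR) change when their measure is multiplied by
a polynomial. The answer is the quasi-determinantal Christoffel formula of
Ariznabarreta and Ma\~nas \cite[Theorem 3.5.2]{AM1}, which we take as the main
theorem of that work.\footnote{Statement numbers for \cite{AM1} and \cite{AM2}
refer to the arXiv texts.} We show that it follows in a few lines from the
definition of orthogonality. We first recall the formula in one variable, then
the existing proofs in several variables, and then the role of
quasi-determinants. The introduction closes with our results and the plan of the
paper.

\subsection{On the Christoffel formula}
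In 1858 Elwin Bruno Christoffel \cite{christoffel} expressed the orthogonal
polynomials for $(x-q_1)\cdots(x-q_m)\,\dd x$ as determinants of Legendre
polynomials. The formula for a general measure is Theorem 2.5 in the book of
G\'abor Szeg\H{o} \cite{szego}; see also \cite[\S 2.7]{ismail}. It is also known
that the nonvanishing of the determinants governs the existence of the perturbed
polynomials, see for instance \cite[\S 2.2]{duran}. More recently, Rostyslav
Kozhan and Marcus Vaktn\"as \cite[Theorem 3.1]{KV} treated Christoffel
transforms of multiple orthogonal polynomials on the line by regarding the
vanishing at the points $q_i$ as additional orthogonality conditions. The proof
given below is a several variable relative of these one variable arguments, and
the idea of putting orthogonality and vanishing conditions on the same footing
belongs to them.

\subsection{On the multivariate formula and the Gauss--Borel factorization}
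For the general theory of MVOPR we refer to Charles Dunkl and Yuan Xu
\cite{DX}. Connection formul{\ae} for perturbations of degree one appear in
\cite{APPR}, and for degree two in \cite{DFPP}. The formula with nodes was found
in \cite{AM1} for a product of linear factors, by composing elementary Darboux
transformations. It was extended in \cite[Theorem 2.1]{AM2} to a general
polynomial $\Q$, and in \cite{AM3} to rational perturbations.

The proof in \cite{AM2} is the shortest we know of. It takes the Cholesky
factorizations $G=S^{-1}HS^{-\top}$ and $TG=(TS)^{-1}(TH)(TS)^{-\top}$ of two
semi-infinite moment matrices, and uses the symmetry
$TG=\Q(\La)G=G\Q(\La)^\top$ under the shift matrices. It then introduces the
resolvent $\omega=(TS)\Q(\La)S^{-1}$ and its adjoint, and compares them to show
that $\omega$ is banded. Finally it derives the connection formula
$\Q\,TP=\omega P$ and solves for the blocks of $\omega$ by evaluation at the
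nodes.

A much more general theory, with matrix rational factors, masses and algebraic
supports, has recently been given by Ma\~nas \cite{M}. It proceeds by block
elimination from finite systems of divisibility and degree constraints, and it
includes determinantal criteria for existence.

\subsection{On quasi-determinants}
The theory of quasi-determinants is surveyed in \cite{GGRW}, and Peter Olver
\cite{olver} applied it, with blocks of different sizes, to multivariate
interpolation. We need only the definition of the last quasi-determinant, which
is the Schur complement of everything but the last block row and block column:
\[
\Theta_*\begin{pmatrix}X&Y\\Z&W\end{pmatrix}:=W-ZX^{-1}Y .
\]
In the spirit of \cite{olver}, we read the quasi-determinant in the Christoffel
formula as an interpolation remainder, so that it vanishes at the nodes.

\subsection{Aims, results and structure of the paper}

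\subsubsection{Results}
Our aim is a proof of the Christoffel formula that needs none of the objects
listed above. It consists of Lemma \ref{lem}, a uniqueness statement proved in
three lines, and two applications of that lemma. The first shows that the
perturbed polynomials exist, and the second is the formula. The connection
coefficients are never introduced, only one perturbed block of polynomials
appears, and no result from the literature is used.

Theorem \ref{main} contains both formul{\ae} of \cite[Theorem 3.5.2]{AM1}, for
the polynomials and for the second kind functions, as well as
\cite[Theorem 2.1]{AM2}. Unlike those statements, it assumes nothing about the
perturbed measure or about intermediate ones. What we offer as new is the proof;
the formul{\ae} are those of \cite{AM1,AM2}.

We add two complements, on which the proof does not depend. One says when the
hypothesis of the theorem can be met. The other is a direct derivation of the
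Toda equations of \cite[Theorems 3.1.1 and 4.5.1]{AM1}. The remaining topics of
\cite{AM1}, such as bilinear identities and KP type equations, are not treated
here.

\subsubsection{The layout of the paper}
The definitions are collected in \S\ref{s2}. The theorem is stated and proved in
\S\ref{s3}. Poised sets are discussed in \S\ref{s4} and the Toda equations in
\S\ref{s5}. In Appendix \ref{app} we check that our definitions agree with those
given in \cite{AM1} through the Cholesky factorization.

\section{Multivariate orthogonality without factorization}\label{s2}

\subsection{Monomials and moments}
Let $\Pi_k$ be the space of complex polynomials in $\x=(x_1,\dots,x_D)^\top$ of
total degree at most $k$, with $\Pi_{-1}=\{0\}$. The column vector $\chi_{[k]}$
lists, in a fixed order, the $|[k]|=\binom{k+D-1}{k}$ monomials of degree $k$.
Statements about vectors of polynomials are understood entrywise. For a
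polynomial $\Q$, the matrices $\Q(\La)_{[k],[\ell]}$ are the coefficients in
\[
\Q(\x)\chi_{[k]}(\x)=\sum_{\ell}\Q(\La)_{[k],[\ell]}\,\chi_{[\ell]}(\x).
\]

Let $\mu$ be a real, possibly signed, Borel measure on $\R^D$ for which all
polynomials are integrable. We write $f\perp\Pi_k$ when $\int fg\,\dd\mu=0$ for
all $g\in\Pi_k$. The truncated moment matrix $G^{[k]}$ has entries
$\int\x^{\al+\al'}\dd\mu$, with $|\al|,|\al'|<k$. Thus $\det G^{[k]}\neq0$ means
exactly that
\begin{equation}\label{reg}
g\in\Pi_{k-1}\ \text{ and }\ g\perp\Pi_{k-1}\quad\Longrightarrow\quad g=0 .
\end{equation}
As in \cite{AM1}, we assume that this holds for $\mu$ for every $k$.

\subsection{MVOPR and second kind functions}
\begin{definition}\label{def}
The MVOPR of degree $k$ are the entries of the vector
\[
P_{[k]}=\chi_{[k]}+\beta_{[k]}\chi_{[k-1]}+\text{terms of lower degree},
\qquad P_{[k]}\perp\Pi_{k-1}.
\]
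The quasi-tau matrices and the second kind functions are
\[
H_{[k]}:=\int P_{[k]}\chi_{[k]}^\top\,\dd\mu,\qquad
C_{[k]}(\z):=\sum_{\al\in\Z_+^D}\frac{1}{z_1\cdots z_D\,\z^{\al}}
\int P_{[k]}(\x)\,\x^{\al}\,\dd\mu(\x).
\]
\end{definition}
The conditions on $P_{[k]}$ form a square linear system with matrix $G^{[k]}$,
so \eqref{reg} for that single value of $k$ gives existence and uniqueness. We
treat $C_{[k]}$ as a formal Laurent series. A linear identity between such
series holds for their sums wherever they converge absolutely.

\section{Multivariate Christoffel formula and quasi-determinants}\label{s3}

Fix $k\geq0$ and a real polynomial $\Q$ of degree $m\geq1$. The perturbed
measure is $T\dd\mu:=\Q\,\dd\mu$, and the objects attached to it are written
$TG^{[k]}$, $TP_{[k]}$, $TC_{[k]}$, and so on. The symbol $\perp$ always refers
to $\mu$.

\subsection{The 1D context}
Szeg\H{o} starts from a determinant built from $P_k,\dots,P_{k+m}$ that vanishes
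at the $m$ zeros of $\Q$, divides it by $\Q$, and checks that the quotient is
orthogonal. For $D>1$ the zeros of $\Q$ form a hypersurface, and it is no longer
evident that vanishing at finitely many of them allows the division. We
therefore never divide. We compare the quasi-determinant with the product
$\Q\,TP_{[k]}$.

\subsection{Sample matrices and a uniqueness lemma}
\begin{definition}\label{sample}
Let $r:=|[k]|+\dots+|[k+m-1]|$. A set of nodes consists of points
$\p_1,\dots,\p_r\in\C^D$ with $\Q(\p_j)=0$. Put
\[
\Sigma_{[\ell]}:=\begin{pmatrix}P_{[\ell]}(\p_1)&\cdots&P_{[\ell]}(\p_r)\end{pmatrix},
\qquad
\PP:=\begin{pmatrix}P_{[k]}\\\vdots\\P_{[k+m-1]}\end{pmatrix},\qquad
\Sigma:=\begin{pmatrix}\Sigma_{[k]}\\\vdots\\\Sigma_{[k+m-1]}\end{pmatrix}.
\]
The set is poised if the $r\times r$ sample matrix $\Sigma$, whose columns are
the vectors $\PP(\p_j)$, is invertible.
\end{definition}

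\begin{lemma}\label{lem}
If $f\in\Pi_{k+m-1}$ satisfies $f\perp\Pi_{k-1}$ and vanishes on a poised set,
then $f=0$.
\end{lemma}
\begin{proof}
Since the $P_{[\ell]}$ are monic, $f=g+c\PP$ with $g\in\Pi_{k-1}$ and a constant
row vector $c$. Both $f$ and $\PP$ are orthogonal to $\Pi_{k-1}$, so $g=0$ by
\eqref{reg}. At the nodes we get $c\Sigma=0$, hence $c=0$.
\end{proof}

\subsection{The Christoffel formula}
\begin{theorem}\label{main}
Given a poised set of nodes, $\det TG^{[k]}\neq0$, so that $TP_{[k]}$ exists and
is unique, and
\begin{align}
TP_{[k]}(\x)&=\frac{\Q(\La)_{[k],[k+m]}}{\Q(\x)}\,
\Theta_*\begin{pmatrix}\Sigma_{[k]}&P_{[k]}(\x)\\\vdots&\vdots\\
\Sigma_{[k+m]}&P_{[k+m]}(\x)\end{pmatrix},\label{TP}\\
TC_{[k]}(\z)&=\Q(\La)_{[k],[k+m]}\,
\Theta_*\begin{pmatrix}\Sigma_{[k]}&C_{[k]}(\z)\\\vdots&\vdots\\
\Sigma_{[k+m]}&C_{[k+m]}(\z)\end{pmatrix}.\label{TC}
\end{align}
\end{theorem}
\begin{proof}
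If $g\in\Pi_{k-1}$ is orthogonal to $\Pi_{k-1}$ for $\Q\,\dd\mu$, then Lemma
\ref{lem} applies to $\Q g$, so $g=0$. Hence $\det TG^{[k]}\neq0$.

Write $A:=\Q(\La)_{[k],[k+m]}$. Formula \eqref{TP} says that
\begin{equation}\label{key}
\Q\,TP_{[k]}=A\big(P_{[k+m]}-\Sigma_{[k+m]}\Sigma^{-1}\PP\big).
\end{equation}
Each side of \eqref{key}
\begin{enumerate}
\item equals $A\chi_{[k+m]}$ plus terms of lower degree, by the definition of
$A$;
\item is orthogonal to $\Pi_{k-1}$, by the definition of $TP_{[k]}$ on the left
and of $P_{[k]},\dots,P_{[k+m]}$ on the right;
\item vanishes at each node, because $\Q(\p_j)=0$ and $\Sigma^{-1}\PP(\p_j)$ is
the $j$-th unit vector.
\end{enumerate}
By Lemma \ref{lem} their difference is zero.

Finally, the linear map
$f\mapsto\sum_{\al}(z_1\cdots z_D\,\z^{\al})^{-1}\int f\,\x^{\al}\,\dd\mu$ sends
$P_{[\ell]}$ to $C_{[\ell]}$ and $\Q\,TP_{[k]}$ to $TC_{[k]}$. It turns
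\eqref{key} into \eqref{TC}.
\end{proof}

To obtain \cite[Theorem 3.5.2]{AM1} literally, take
$\Q=\prod_{i=1}^m(\n^{(i)}\cdot\x-q^{(i)})$, so that
\[
A=\Big(\prod_{i=1}^m\n^{(i)}\cdot\La\Big)_{[k],[k+m]},
\]
and split the nodes into $m$ groups of sizes $|[k]|,\dots,|[k+m-1]|$. Then
$\Sigma_{[\ell]}$ is the block row written there as
$\big(\Sigma^{(1),k}_{[\ell]}\ \cdots\ \Sigma^{(m),k+m-1}_{[\ell]}\big)$, and the
two notions of poised set coincide. If one prefers to define the second kind
functions as Cauchy integrals, the last step of the proof is done with the map
$f\mapsto\int f(\x)\prod_{a=1}^D(z_a-x_a)^{-1}\dd\mu(\x)$, for any $\z$ at which
these integrals exist.

\subsection{The quasi-tau matrices and the matrices $\beta$}
The companion formul{\ae} in \cite[\S 3.5]{AM1} are images of \eqref{key} under
two other linear maps.

\begin{cor}
Given a poised set of nodes, we have
\[
TH_{[k]}=A\,\Theta_*\begin{pmatrix}\Sigma_{[k]}&H_{[k]}\\\Sigma_{[k+1]}&0\\
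\vdots&\vdots\\\Sigma_{[k+m]}&0\end{pmatrix}
\]
and, for $k\geq1$,
\[
(T\beta_{[k]})\,\Q(\La)_{[k-1],[k+m-1]}+\Q(\La)_{[k],[k+m-1]}
=A\,\Theta_*\begin{pmatrix}\Sigma_{[k]}&0\\\vdots&\vdots\\\Sigma_{[k+m-2]}&0\\
\Sigma_{[k+m-1]}&\I\\\Sigma_{[k+m]}&\beta_{[k+m]}\end{pmatrix}.
\]
\end{cor}
\begin{proof}
For the first formula, multiply \eqref{key} on the right by $\chi_{[k]}^\top$
and integrate with respect to $\mu$. For the second, take the coefficient of
$\chi_{[k+m-1]}$ in \eqref{key}.
\end{proof}

\section{On poised sets}\label{s4}

The existence of poised sets is studied in \cite{AM2}, where it is separated
into a condition on the measure and a geometric condition, and where repeated
factors are found to be an obstruction. Here we give a direct account.

\subsection{A criterion}
\begin{pro}\label{criterion}
A set of nodes is poised if and only if
\begin{enumerate}
\item $\det TG^{[k]}\neq0$, and
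\item every $f\in\Pi_{k+m-1}$ that vanishes at the nodes is a multiple of $\Q$.
\end{enumerate}
\end{pro}
\begin{proof}
Suppose that the set is poised. Then (1) is part of Theorem \ref{main}.
Evaluation at the nodes maps $\Pi_{k+m-1}$ onto $\C^r$, so its kernel has
dimension $\dim\Pi_{k+m-1}-r=\dim\Pi_{k-1}$. The kernel contains $\Q\,\Pi_{k-1}$
and is therefore equal to it, which is (2).

Conversely, assume (1) and (2), and let $c\Sigma=0$. By (2), $c\PP=\Q g$ with
$g\in\Pi_{k-1}$. Since $c\PP\perp\Pi_{k-1}$, the polynomial $g$ is orthogonal to
$\Pi_{k-1}$ for $\Q\,\dd\mu$, and (1) gives $g=0$. The entries of $\PP$ are
linearly independent, so $c=0$.
\end{proof}

\subsection{Nodes on hyperplanes}
In the setting of \cite{AM1} real poised sets come from the Berzolari--Radon
construction of interpolation theory \cite{radon,GR}. The sizes of its layers
are the sizes of the groups of nodes in \cite{AM1}.

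\begin{pro}
Let $\Q=L_1\cdots L_m$, where $L_i$ is a real polynomial of degree one with zero
set $\pi_i\subset\R^D$. A poised set exists if and only if $\det TG^{[k]}\neq0$
and the hyperplanes $\pi_i$ are distinct. In that case there is one with
$|[k+i-1]|$ nodes on $\pi_i$, for $i=1,\dots,m$, that does not depend on $\mu$.
\end{pro}
\begin{proof}
If $\pi_i=\pi_j$ with $i\neq j$, then $\Q/L_i$ has degree $m-1$ and vanishes at
every zero of $\Q$, so condition (2) of Proposition \ref{criterion} fails. It
remains to produce nodes satisfying (2) when the hyperplanes are distinct.

The restrictions of $\Pi_{k+i-1}$ to $\pi_i$ form a space of dimension
$|[k+i-1]|$. The set $\pi_i\setminus\bigcup_{j>i}\pi_j$ is dense in $\pi_i$, so
the evaluations at its points span the dual of this space. Choose points whose
evaluations are a basis, and call them the $i$-th group.

Let $f\in\Pi_{k+m-1}$ vanish on all the groups. Because of the $m$-th group it
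vanishes on $\pi_m$, so $f=L_mf_1$ with $f_1\in\Pi_{k+m-2}$. As $L_m$ has no
zero in the earlier groups, $f_1$ vanishes on all of them. Repeating this step
we find that $L_m\cdots L_1$ divides $f$.
\end{proof}

\subsection{Repeated factors}
The proofs of Lemma \ref{lem}, Theorem \ref{main} and Proposition
\ref{criterion} use only that evaluation at a node is a linear functional which
vanishes on the multiples of $\Q$. They remain valid for any $r$ such
functionals, for instance the derivatives at nodes used in \cite{AM2} for
repeated factors. Functionals satisfying condition (2) exist for every $\Q$.
Indeed, $\Pi_{k+m-1}/\Q\,\Pi_{k-1}$ is an $r$-dimensional subspace of
$\C[\x]/(\Q)$, and it suffices to extend a basis of its dual. In this form,
\eqref{TP} and \eqref{TC} are available whenever $\det TG^{[k]}\neq0$.

\section{On Toda equations and MVOPR}\label{s5}

The Toda equations of \cite{AM1} can also be read off from leading terms and
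orthogonality. For continuous flows this is a familiar method when $D=1$, see
\cite[\S 2.8]{ismail}; the case $D=2$ is studied in \cite{BP}. We treat
continuous and discrete flows together.

\subsection{The flows}
In this section $\dd\mu$ denotes a member of the family
\[
\mathrm{e}^{t_1x_1+\dots+t_Dx_D}\prod_{a=1}^D(\n_a\cdot\x-q_a)^{m_a}\,\dd\mu_0(\x),
\]
where $(t_1,\dots,t_D)$ ranges over an open set and $\m\in\Z^D$. The higher
times of \cite{AM1} can be absorbed in $\mu_0$. We assume that all the measures
involved satisfy the hypotheses of \S\ref{s2}. Then moments can be
differentiated under the integral sign, and the coefficients of the MVOPR, being
rational in the moments, are smooth. The matrices $H_{[k]}$ are invertible: if
$vH_{[k]}=0$ then $vP_{[k]}\perp\Pi_k$, so $v=0$ by \eqref{reg}.

\begin{definition}
Let $T_a$ be the shift $m_a\mapsto m_a+1$. A flow is a triple $(\delta,T,L)$ of
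one of the two kinds
\[
\Big(\frac{\partial}{\partial t_a},\ \mathrm{id},\ x_a\Big),\qquad
\big(T_a-1,\ T_a,\ \n_a\cdot\x-q_a-1\big).
\]
Writing $L=\n\cdot\x+c$, we set $N_k:=(\n\cdot\La)_{[k],[k+1]}$ and
\[
B_{[k]}:=(T\beta_{[k]})N_{k-1}-N_k\beta_{[k+1]}+c\,\I .
\]
Terms containing an index $-1$ are omitted.
\end{definition}
For both kinds we have $\delta\,\dd\mu=L\,\dd\mu$ and
$L\chi_{[k]}=N_k\chi_{[k+1]}+c\chi_{[k]}$, and the Leibniz rule reads
\[
\delta(XY)=(\delta X)Y+(TX)(\delta Y)=(\delta X)(TY)+X(\delta Y).
\]

\begin{pro}\label{first}
Every flow satisfies
\[
\delta H_{[k]}=B_{[k]}H_{[k]}\quad(k\geq0),\qquad
(\delta\beta_{[k]})\,TH_{[k-1]}=-H_{[k]}N_{k-1}^\top\quad(k\geq1).
\]
\end{pro}
\begin{proof}
Note that $\delta P_{[k]}=(\delta\beta_{[k]})\chi_{[k-1]}+\cdots$ has degree
less than $k$. The two forms of the Leibniz rule give
\begin{align}
\delta\int P_{[k]}\chi_{[j]}^\top\,\dd\mu
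&=\int\big(\delta P_{[k]}+L\,TP_{[k]}\big)\chi_{[j]}^\top\,\dd\mu\label{l1}\\
&=\int(\delta P_{[k]})\chi_{[j]}^\top\,T\dd\mu
+\int P_{[k]}\,(L\chi_{[j]})^\top\,\dd\mu,\label{l2}
\end{align}
and the left side is zero for $j<k$.

By \eqref{l1}, the vector
$\delta P_{[k]}+L\,TP_{[k]}-N_kP_{[k+1]}-B_{[k]}P_{[k]}$ is orthogonal to
$\Pi_{k-1}$. By the choice of $B_{[k]}$ it has degree less than $k$, so it
vanishes by \eqref{reg}. Now \eqref{l1} with $j=k$ is the first identity.

By \eqref{l2}, the vector $\delta P_{[k]}-(\delta\beta_{[k]})TP_{[k-1]}$ is
orthogonal to $\Pi_{k-2}$ for $T\dd\mu$. It has degree less than $k-1$, so it
vanishes too. Now \eqref{l2} with $j=k-1$ is the second identity.
\end{proof}

\subsection{Toda type equations}
\begin{theorem}
For any two flows $(\delta,T,L)$ and $(\delta',T',L')$ we have
\begin{multline}\label{toda}
\delta'\big((\delta H_{[k]})H_{[k]}^{-1}\big)
=N_kH_{[k+1]}(N'_k)^\top(T'H_{[k]})^{-1}\\
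-(TH_{[k]})(N'_{k-1})^\top(TT'H_{[k-1]})^{-1}N_{k-1}
\end{multline}
and, for $k\geq1$,
\begin{equation}\label{todabeta}
\delta'\delta\beta_{[k]}=B'_{[k]}\,\delta\beta_{[k]}
-(T'\delta\beta_{[k]})\,TB'_{[k-1]}.
\end{equation}
\end{theorem}
\begin{proof}
By the first identity of Proposition \ref{first}, the left side of \eqref{toda}
is
\[
\delta'B_{[k]}=(T\delta'\beta_{[k]})N_{k-1}-N_k\,\delta'\beta_{[k+1]}.
\]
Substituting the second identity for the primed flow gives \eqref{toda}. For
\eqref{todabeta}, apply $\delta'$ to the second identity and use
$\delta'H_{[\ell]}=B'_{[\ell]}H_{[\ell]}$. This gives
\[
\big(\delta'\delta\beta_{[k]}+(T'\delta\beta_{[k]})\,TB'_{[k-1]}\big)TH_{[k-1]}
=-B'_{[k]}H_{[k]}N_{k-1}^\top=B'_{[k]}(\delta\beta_{[k]})\,TH_{[k-1]},
\]
and $TH_{[k-1]}$ is invertible.
\end{proof}

The four choices of kinds in \eqref{toda} are the discrete, the continuous and
the two mixed equations for the quasi-tau matrices in
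\cite[Theorems 3.1.1 and 4.5.1]{AM1}. Equation \eqref{todabeta} contains the two
equations for $\beta_{[k]}$ in those theorems.\footnote{Two misprints in the
arXiv text are corrected here. In the discrete equation the last factor belongs
to the site $k-1$, as the sizes of the matrices require. In the continuous
equation the right side needs the opposite sign, as one can check with the
weight $\mathrm{e}^{(t-1)x}$ on $(0,\infty)$, for which $\beta_k=-k^2/(1-t)$.}

\appendix
\section{Comparison with the Cholesky definitions}\label{app}

Let $\chi$ be the column of all the $\chi_{[k]}$, let
$\chi^*(\z)=(z_1\cdots z_D)^{-1}\chi(z_1^{-1},\dots,z_D^{-1})$, and let
$G=\int\chi\chi^\top\dd\mu$. In \cite{AM1} one writes $G=S^{-1}HS^{-\top}$, with
$S$ block lower unitriangular and $H$ block diagonal, and defines $P=S\chi$,
$\beta_{[k]}=S_{[k],[k-1]}$ and $C=HS^{-\top}\chi^*$. Then
\[
\int P\chi^\top\dd\mu=SG=HS^{-\top}
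\]
is block upper triangular with diagonal blocks $H_{[k]}$. Hence $P_{[k]}$,
$\beta_{[k]}$ and $H_{[k]}$ are those of Definition \ref{def}, and so is
$C=\big(\int P\chi^\top\dd\mu\big)\chi^*$. The shift matrices of \cite{AM1}
satisfy $\Lambda_a\chi=x_a\chi$. Therefore $\Q(\La)\chi=\Q\chi$, and the blocks
of $\Q(\La)$ are the coefficients introduced in \S\ref{s2}.

\end{document}
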